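\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\hT}{\widehat T}
\newcommand{\bG}{\overline G}
\newcommand{\barCVN}{\overline{\mathrm{CV}}_N}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Inclusions of dual laminations, collapse maps and the observers' topology for $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulbois, Hilion and Lustig proved that the dual lamination $L^2(T)$ of a very small $\FN$-tree with dense orbits determines its observers' compactification. We replace equality of laminations by inclusion, and $\FN$ by an arbitrary finitely generated group. We consider trees whose arc stabilizers have bounded order and whose line stabilizers are virtually cyclic. These include all small actions with dense orbits of hyperbolic groups.

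We prove that $L^2(T_0)\subset L^2(T_1)$ if and only if there is a continuous equivariant map between the limit sets in the observers' compactifications, and that such a map never folds a segment. If $T_0$ has dense orbits, the inclusion holds if and only if $T_0$ collapses onto $T_1$. The trees $T_1$ with this property form a convex cone, and the collapse is continuous for the metric topologies exactly when it is Lipschitz.
\end{abstract}

\section*{Introduction}

Let $\mathfrak L_0$ and $\mathfrak L_1$ be measured geodesic laminations without closed leaves on a closed hyperbolic surface. Suppose that every geodesic which does not cross $\mathfrak L_0$ also fails to cross $\mathfrak L_1$. Then the support of $\mathfrak L_1$ is a union of components of the support of $\mathfrak L_0$. The $\R$-tree dual to $\mathfrak L_1$ is therefore obtained from the tree dual to $\mathfrak L_0$ by shrinking some subtrees to points and changing the metric. Nothing is folded. We show that this is a general property of group actions on $\R$-trees.

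\smallskip

For an action of the free group $\FN$ on an $\R$-tree $T$, the role of the non-crossing geodesics is played by the \emph{dual lamination} $L^2(T)$ of \cite{CHL2}. Let $\hT$ be the union of the metric completion and the Gromov boundary of $T$, with the \emph{observers' topology}, which is generated by the directions. If $T$ is very small with dense orbits, Levitt and Lustig \cite{LL} constructed an equivariant map $\CQ:\partial\FN\to\hT$. Using it, Coulbois, Hilion and Lustig \cite{CHL} proved that two such trees satisfy $L^2(T_0)=L^2(T_1)$ if and only if $\hT_0$ and $\hT_1$ are equivariantly homeomorphic. They also proved that the convex combinations of the two metrics are then tree metrics.

This theory has since been developed in two directions. Guirardel and Horbez \cite{GH} constructed $\CQ$ and $L^2(T)$ for very small actions of free products, relative to a system of free factors. Bestvina and Reynolds \cite[Proposition 3.1]{BR} considered inclusions. They proved that $L^2(T_0)\subset L^2(T_1)$ forces equality when $T_0$ is an \emph{indecomposable} very small $\FN$-tree. Their proof uses indecomposability and the index theorem of \cite{CH} to show that the induced map $\hT_0\to\hT_1$ does not fold. We treat inclusions with no indecomposability assumption, and for all finitely generated groups.

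\smallskip

Throughout, $G$ is a finitely generated group which is not virtually cyclic. A \emph{$G$-tree} is an $\R$-tree with a minimal isometric action of $G$ without global fixed point. Arcs are compact and non-degenerate. We call a $G$-tree \emph{tame} if:
\begin{itemize}
\item[(T1)] the pointwise stabilizers of arcs are finite, of bounded order;
\item[(T2)] the stabilizer of every line is virtually cyclic (possibly finite).
\end{itemize}
An $\FN$-tree is tame if and only if its arc stabilizers are trivial. Every small action with dense orbits of a hyperbolic group is tame (Corollary~\ref{cor:dense}). In particular all trees considered in \cite{CHL} are tame.

Let $\partial G$ be the Floyd boundary of $G$ (see \S\ref{sec:Q}). It is the Gromov boundary when $G$ is hyperbolic. We define $L^2(T)$ as the set of pairs $(X,Y)$ of distinct points of $\partial G$ for which there are a point $P\in T$ and elements $a_n,b_n\in G$ with
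\[
a_n\to X,\qquad b_n\to Y,\qquad d(a_nP,b_nP)\to0 .
\]
For tame trees of free or hyperbolic groups this is the usual dual lamination (Remark~\ref{rem:usual}). It may be empty.

The \emph{limit set} $\Lambda(T)\subset\hT$ consists of the limits of the sequences $g_nP$ with the $g_n$ distinct. For tame $T$, it is all of $\hT$ exactly when $T$ has dense orbits. A map $f$ \emph{preserves alignment} if $y\in[x,z]$ implies $f(y)\in[f(x),f(z)]$. A \emph{collapse map} between $G$-trees is an equivariant map which preserves alignment and is continuous on segments.

\bigskip
\noindent{\bf Theorem I.}
{\em Let $T_0$ and $T_1$ be tame $G$-trees. The following are equivalent:

\smallskip
\noindent(1) $L^2(T_0)\subset L^2(T_1)$.

\smallskip
\noindent(2) There is a continuous equivariant map $f:\Lambda(T_0)\to\hT_1$.

\smallskip
\noindent The map $f$ is unique, its image is $\Lambda(T_1)$, and it preserves alignment on each connected component of $\Lambda(T_0)$. It is a homeomorphism onto $\Lambda(T_1)$ if and only if $L^2(T_0)=L^2(T_1)$.

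If $T_0$ has dense orbits, then (1) and (2) are also equivalent to each of:

\smallskip
\noindent(3) There is an equivariant map $T_0\to T_1$ which is continuous on segments.

\smallskip
\noindent(4) There is a collapse map $T_0\to T_1$.

\smallskip
\noindent In this case $T_1$ has dense orbits, and the restriction of $f$ is the only map as in (3). It is a surjective collapse map.}
\bigskip

Theorem I of \cite{CHL} is the case of $G=\FN$, dense orbits and equal laminations. To our knowledge the implication from (1) to (4) is new even for $\FN$.

An \emph{invariant length measure} $\mu$ on $T$ is a $G$-invariant family of finite Borel measures on the segments of $T$, compatible with restriction \cite[\S5]{Gui00}. If $\mu$ is non-zero and has no atoms, we write $T_\mu$ for the metric space associated with the pseudo-metric $\mu([x,y])$. We identify a tree with its translation length function $\|\cdot\|\in\R^G$.

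\bigskip
\noindent{\bf Theorem II.}
{\em Let $T$ be a tame $G$-tree with dense orbits. The map $\mu\mapsto T_\mu$ is a bijection from the non-zero, non-atomic invariant length measures on $T$ onto the tame $G$-trees $T'$ with $L^2(T')\supset L^2(T)$. It is linear, and
\[
L^2(T_{\mu+\nu})=L^2(T_\mu)\cap L^2(T_\nu).
\]
One has $L^2(T_\mu)=L^2(T)$ if and only if $\mu$ is positive on every arc. Thus the tame trees whose dual lamination contains $L^2(T)$ form a convex cone in $\R^G$, and so do those whose dual lamination equals $L^2(T)$.}
\bigskip

For $\FN$ the first cone is a cone over a simplex, and only finitely many dual laminations of tame trees contain $L^2(T)$ (Corollary~\ref{cor:free}).

It is pointed out in \cite{CHL} that the bijection between two trees with the same lamination may be discontinuous for the metric topologies. We determine when this happens.

\bigskip
\noindent{\bf Theorem III.}
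{\em A collapse map $T_0\to T_1$ between tame $G$-trees with dense orbits is continuous for the metric topologies if and only if it is Lipschitz. Hence $T_0$ and $T_1$ are equivariantly homeomorphic for the metric topologies if and only if they are equivariantly bi-Lipschitz.}
\bigskip

The main tool is the \emph{wall} of a point $y\in T$: the set of $g\in G$ such that $y\in gK$, for a fixed finite subtree $K$. We prove that almost every wall has at most two limit points in any space on which $G$ acts as a convergence group. Applied to the Floyd compactification, this gives the map $\CQ$. Applied to the walls of $T_1$ and the space $\hT_0$, it excludes folding.

\bigskip
\noindent{\em Prospective:}

\smallskip
\noindent(1) Neither condition in the definition of tameness can be omitted. For $\FN$, the implication from (1) to (2) in Theorem I fails for \emph{every} irreducible tree $T_1$ with a non-trivial arc stabilizer, for suitable $T_0$ (Remark~\ref{rem:sharp}). We do not describe inclusions of laminations for such trees.

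\smallskip
\noindent(2) We do not bound the dimension of the cones of Theorem II for general $G$. For arational $\FN$-trees, estimates are given in \cite{BFK}.

\smallskip
\noindent(3) By Theorem I, trees with dense orbits and nested laminations are compatible in the sense of Guirardel and Levitt \cite[Appendix]{GL}, who characterize compatibility by sums of length functions.

\smallskip
\noindent(4) Lemmas \ref{lem:hubs} and \ref{lem:spread} are a version, for convergence groups, of the ``magic lemma'' of Benjamini and Schramm \cite{BS}, and of its analogue for hyperbolic graphs due to Hutchcroft \cite{Hut}. The form of the convergence property used there is taken from \cite{Ger}. Exploiting the amenability of pseudogroups of isometries of $\R$ is a classical idea in Rips theory, see \cite{GLP}.

\section{The observers' topology on a tame tree}\label{sec:obs}

Fix a finite symmetric generating set $S$ of $G$. The Cayley graph has edges $(g,gs)$ with $s\in S$. Let $T$ be a $G$-tree with a base point $P$. A \emph{support} is a finite subtree $K\subset T$ which contains $P$ and $SP$. Since $gsP\in gK\cap gsK$, the union of the $gK$ over a connected set of vertices of the Cayley graph is a subtree. By minimality $GK=T$. So $T$ is separable and has countably many branch points.

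A \emph{direction} at $x\in\hT$ is a component of $\hT\ssm\{x\}$. We use the following facts from \cite[\S1]{CHL}. The space $\hT$ is compact, Hausdorff and second countable, hence metrizable. Its connected subsets are the convex ones. It induces the metric topology on the segments of $T$. Points of $\hT\ssm T$ are extremal, so that open segments $(\alpha,\beta)$ of $\hT$ lie in $T$.

Since directions are open, the projection of $\hT$ onto a segment is continuous, and:
\begin{equation}\label{star}
\begin{gathered}
\text{if $u_n\to\alpha$, $v_n\to\beta$ and $I\subset(\alpha,\beta)$ is an arc,}\\
\text{then $I\subset[u_n,v_n]$ for large $n$.}
\end{gathered}
\end{equation}
In particular, two sequences whose mutual distance tends to $0$ have the same limit points. In the rest of this section $T$ is tame.

\begin{lem}\label{lem:finite}
Let $I\subset T$ be an arc and $K\subset T$ a finite subtree. Only finitely many $g\in G$ satisfy $gI\subset K$.
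\end{lem}

\begin{proof}
Suppose $g_nI\subset K$ with the $g_n$ distinct. By (T1) we may shrink $I$ so that all its subarcs have the same stabilizer $N$. Let $I'$ be the middle third of $I$. A subsequence of the maps $g_n|_I$ converges uniformly. Hence for every $\tau>0$, infinitely many elements $g_m^{-1}g_n$ translate $I'$ along $I$ by less than $\tau$. Only finitely many of them fix $I'$. So there are elements which translate $I'$ along $I$ by arbitrarily small non-zero amounts.

Let $h,h'$ be two such elements, with amounts less than a tenth of the length of $I'$. Then $h$ is hyperbolic, and its axis $A$ contains $I'$. The group $hNh^{-1}$ is the stabilizer of $hI'\subset I$, so it equals $N$. Hence $N$ fixes $\bigcup_k h^kI'=A$. The commutator $h'hh'^{-1}h^{-1}$ fixes a subarc of $I'$, so it lies in $N$. Thus $h'hh'^{-1}$ agrees with $h$ on $A$, which gives $h'A=A$. The stabilizer of $A$ therefore contains elements of arbitrarily small positive translation length, contrary to (T2).
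\end{proof}

An action on a compact metric space $Z$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence which converges to a constant map, uniformly on compact subsets of the complement of one point. That point is called \emph{repelling}.

\begin{lem}\label{lem:conv}
Let the $g_n\in G$ be distinct, with $g_nP\to\alpha$ and $g_n^{-1}P\to\beta$ in $\hT$.

\smallskip
\noindent(a) For every $z\in T$ one has $g_nz\to\alpha$ and $g_n^{-1}z\to\beta$.

\smallskip
\noindent(b) One has $g_n\to\alpha$ uniformly on compact subsets of $\hT\ssm\{\beta\}$. Hence $G$ acts on $\hT$ as a convergence group.

\smallskip
\noindent(c) Suppose $\alpha\ne\beta$, and let $u,v$ be distinct points of $(\beta,\alpha)$, in this order. For large $n$ the element $g_n$ is hyperbolic, $u$ lies on its axis, and $v\in[u,g_nu]$.
\end{lem}

\begin{proof}
(a) Otherwise, by \eqref{star}, some arc lies in $g_n[P,z]$ or in $g_n^{-1}[P,z]$ for infinitely many $n$. This contradicts Lemma~\ref{lem:finite}.

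(b) Otherwise, along a subsequence, $z_n\to z\ne\beta$ and $g_nz_n\to w\ne\alpha$. Choose $u\in(z,\beta)$ and $v\in(w,\alpha)$. For large $n$ we have $u\in[z_n,g_n^{-1}v]$, so $g_nu\in[g_nz_n,v]$. Apart from $v$, this last segment lies in the direction at $v$ containing $w$. But $g_nu\to\alpha$, which lies in another direction at $v$.

(c) By (a) and \eqref{star}, for large $n$ we have $v\in[u,g_nu]$ and $u\in(g_n^{-1}u,g_nu)$. The second condition says that $g_n$ is hyperbolic with $u$ on its axis.
\end{proof}

By (a), the limit set $\Lambda(T)$ does not depend on $P$. It is compact and invariant.

\begin{lem}\label{lem:three}
Every non-empty $G$-invariant subset of $\hT$ has at least three points.
\end{lem}

\begin{proof}
Since $G$ is finitely generated and fixes no point of $T$, it contains a hyperbolic element $h$. The only periodic points of $h$ in $\hT$ are the ends of its axis $A$. By (T2), $G$ does not preserve $A$. So a counterexample would be a single end of $A$, say the attracting one. Let $g\in G$, and let $I\subset A$ be an arc. As $g$ fixes this end, the arc $h^{-k}gh^kI$ is independent of $k$ for large $k$. By Lemma~\ref{lem:finite}, $g$ commutes with a non-zero power of $h$. So every $g\in G$ preserves $A$, a contradiction.
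\end{proof}

\section{Walls and their limit points}\label{sec:walls}

Let $G$ act as a convergence group on a compact metric space $(Z,\rho)$. We begin with two counting lemmas.

\begin{lem}\label{lem:hubs}
For every $\eps>0$ there is $c>0$ with the following property. If $B\subset Z$ is finite, there are at most $c|B|$ elements $a\in G$ such that $a^{-1}B$ contains three points at mutual distances at least $\eps$.
\end{lem}

\begin{proof}
Call such an element $a$ a \emph{hub}. Put $\eta=\eps/7$ and $\rho_a(z,w)=\rho(a^{-1}z,a^{-1}w)$. Call a set \emph{$a$-small} if its $\rho_a$-diameter is at most $\eta$.

By the convergence property, there is a finite symmetric set $F\subset G$ containing $1$ such that every $g\notin F$ maps the complement of some ball of radius $\eta/2$ into a ball of radius $\eta/2$. So if $a^{-1}b\notin F$, then $Z$ is the union of an $a$-small set and a $b$-small set.

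Fix $o\in Z$, and put
\[
E_a=\{z:\rho_a(o,z)>\eta\},\qquad E'_a=\{z:\rho_a(o,z)>2\eta\}.
\]
If $o$ lies in the $b$-small set, then $E_b$ is contained in the $a$-small one, and symmetrically. Hence:
\begin{equation}\label{dich}
\text{if $a^{-1}b\notin F$, then $E_b$ is $a$-small or $E_a$ is $b$-small.}
\end{equation}
For each hub $a$ choose $p_a,q_a\in B$ with $\rho_a(p_a,q_a)\ge\eps$, both at $\rho_a$-distance at least $\eps/2>3\eta$ from $o$. If $E_b$ is $a$-small and meets $E'_a$, then $E_b\subset E_a$, and $E_b$ misses $p_a$ or $q_a$. In that case $|E_b\cap B|<|E_a\cap B|$.

Let $\mathcal H$ be a finite set of hubs with $a^{-1}b\notin F$ for all distinct $a,b\in\mathcal H$. Order it so that $|E_a\cap B|$ is non-decreasing. By \eqref{dich} and the last observation, if $b$ precedes $a$ and $E'_b$ meets $E'_a$, then $E_b$ is $a$-small.

Start with the partition of $B$ into singletons, and go through $\mathcal H$ in order. At the hub $a$, merge the blocks containing $p_a$ and $q_a$. We claim that these two blocks are distinct and that their union lies in $E'_a$. By induction, each of them is a singleton or lies in $E'_b$ for some earlier $b$. In the second case $E'_b$ meets $E'_a$, at $p_a$ or $q_a$. So both blocks are $a$-small, and the claim follows from the choice of $p_a$ and $q_a$.

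Each step reduces the number of blocks, so $|\mathcal H|\le|B|$. If $\mathcal H$ is maximal, every hub lies in $\mathcal HF$. We may take $c=|F|$.
\end{proof}

Fix $z_0\in Z$. Say that $A\subset G$ is \emph{$(\eps,k)$-spread} if it contains three subsets with $k$ elements each, such that $\rho(az_0,a'z_0)\ge\eps$ whenever $a$ and $a'$ lie in different subsets.

\begin{lem}\label{lem:spread}
If $A\subset G$ is finite, there are at most $8c|A|/k$ elements $g\in G$ such that $g^{-1}A$ is $(\eps,k)$-spread.
\end{lem}

\begin{proof}
Keep each element of $A$ independently with probability $1/k$, and let $B$ be the set of points $az_0$ with $a$ kept. A set of $k$ elements contains a kept one with probability more than $1/2$. So each $g$ as in the statement is a hub for $B$ with probability at least $1/8$. By Lemma~\ref{lem:hubs}, the expected number of hubs is at most $c|A|/k$.
\end{proof}

Now let $T$ be a $G$-tree with a support $K$. The \emph{wall} of $y\in T$ is
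\[
W_y=\{g\in G: y\in gK\}.
\]
Let $\omega(y)\subset Z$ be the set of limits of sequences $g_nz_0$, with the $g_n\in W_y$ distinct. It is compact, and $\omega(gy)=g\,\omega(y)$.

Let $m$ be the length measure on $K$. Let $\mathcal R$ be the equivalence relation ``being in the same $G$-orbit'' on $K$. It preserves the finite measure $m$. Assume (T1), with bound $C$. We record three facts.

\smallskip
\noindent(R1) \emph{For all but countably many $y\in K$ one has $|\Stab(y)|\le C$.} Indeed, the fixed set of an element meets $K$ in a subtree, which has finite frontier in $K$. If $y$ lies in none of these frontiers, any finite subset of $\Stab(y)$ fixes an arc. For such $y$, the wall $W_y$ is infinite if and only if the $\mathcal R$-class of $y$ is infinite.

\smallskip
\noindent(R2) \emph{On a conull set, $\mathcal R$ is an increasing union of Borel equivalence relations $\mathcal R_n$ with finite classes.} Cut $K$ into finitely many intervals and place them disjointly in $\R$. Each $g\in G$ then acts on $K\cap g^{-1}K$ piecewise by isometries of $\R$. So $\mathcal R$ is contained in the orbit relation of a countable group of isometries of $\R$. This group is amenable, so its orbit relation is hyperfinite almost everywhere \cite{CFW}. The property passes to subrelations.

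\smallskip
\noindent(R3) \emph{If $Y\subset K$ is Borel, then almost every $y\in Y$ with infinite class has infinitely many points of its class in $Y$.} This is Poincar\'e recurrence, see \cite{KM}.

\begin{prop}\label{prop:two}
If $T$ satisfies (T1), then $|\omega(y)|\le2$ for almost every $y\in K$.
\end{prop}

\begin{proof}
Fix $\eps$ and $k$. Write $[y]_n$ for the $\mathcal R_n$-class of $y$, and put
\[
W^n_y=\{g\in G:g^{-1}y\in[y]_n\}.
\]
For almost every $y$ these sets increase to $W_y$, and $|W_y^n|\le C|[y]_n|$. If $g\in W^n_y$, then $W^n_{g^{-1}y}=g^{-1}W^n_y$.

Let $Y_n$ be the set of $y$ such that $W^n_y$ is $(\eps,k)$-spread. By Lemma~\ref{lem:spread}, the proportion of points of $Y_n$ in almost every $\mathcal R_n$-class is at most $8cC/k$. As $\mathcal R_n$ preserves $m$, we get $m(Y_n)\le 8cC\,m(K)/k$. The sets $Y_n$ increase. Their union contains almost every $y$ for which $\omega(y)$ has three points at mutual distances more than $\eps$. Let $k\to\infty$, and then $\eps\to0$.
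\end{proof}

We will use twice that a set of vertices of the Cayley graph is determined, up to complement, by its \emph{coboundary}, the set of edges with exactly one endpoint in it. In particular only countably many sets have finite coboundary.

\begin{lem}\label{lem:count}
Let $T$ be any $G$-tree such that $GP$ is dense in $\hT$. Let $H$ be a subgroup fixing an arc $I\subset K$. Then there are only countably many $y\in I$ such that $W_y$ is a finite union of cosets $Hg$.
\end{lem}

\begin{proof}
Orient $I$. For $y$ in its interior, let $A_y$ be the set of $g$ such that $gP$ lies in the positive direction at $y$. The map $y\mapsto A_y$ is injective, because $GP$ is dense. The coboundary of $A_y$ is $H$-invariant. If it contains $(g,gs)$, then $y\in[gP,gsP]\subset gK$, so $g\in W_y$. For $y$ as in the statement, the coboundary thus consists of finitely many $H$-orbits of edges. This leaves countably many possibilities.
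\end{proof}

\begin{cor}\label{cor:dense}
(a) A tame $G$-tree $T$ has dense orbits if and only if $\Lambda(T)=\hT$.

\smallskip
\noindent(b) If $G$ is hyperbolic, every $G$-tree with dense orbits and virtually cyclic arc stabilizers is tame.
\end{cor}

\begin{proof}
(a) If orbits are dense, then $\Lambda(T)$ contains $T$, which is dense in $\hT$. Conversely, assume $\Lambda(T)=\hT$. By Lemma~\ref{lem:count} with $H=1$ and by (R1), only countably many $y\in K$ have a finite $\mathcal R$-class. The function $y\mapsto d(y,GP)$ on $K$ is Lipschitz, so almost all of its level sets are finite. These level sets are unions of classes. Hence the image of the function is not a non-degenerate interval. So the function vanishes on $K$, and $GP$ is dense in $T$.

(b) Suppose an arc $I$ has infinite stabilizer $H$, and choose a support $K\supset I$. Let $E$ be the maximal virtually cyclic subgroup containing $H$. If $g^{-1}I\cap g'^{-1}I$ is an arc, its stabilizer is virtually cyclic and contains $g^{-1}Hg$ and $g'^{-1}Hg'$. This forces $g'g^{-1}\in E$. So almost every point of $K$ lies in at most $[E:H]$ of the arcs $g^{-1}I$, as $Hg$ ranges over $H\backslash G$. Therefore
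\[
\sum_{Hg}m(I\cap gK)=\sum_{Hg}m(g^{-1}I\cap K)\le[E:H]\,m(K)<\infty .
\]
For almost every $y\in I$, the wall $W_y$ is then a finite union of cosets. This contradicts Lemma~\ref{lem:count}.

Finite subgroups of $G$ have bounded order, so (T1) holds. The stabilizer of a line is then amenable, hence virtually cyclic.
\end{proof}

\section{The map $\CQ$ and the dual lamination}\label{sec:Q}

Give length $(1+n)^{-2}$ to each edge of the Cayley graph at distance $n$ from $1$. Let $\delta$ be the resulting path metric on $G$. The completion $\bG=G\cup\partial G$ is the \emph{Floyd compactification} \cite{Flo}. It is compact, and $G$ acts on it by homeomorphisms. For hyperbolic $G$ it is the Gromov compactification \cite[\S7.2]{Gro}. We need two properties.

\smallskip
\noindent(F1) \emph{For $X\in\partial G$, the set $G_r(X)=\{g\in G:\delta(g,X)<r\}$ is connected in the Cayley graph.} This holds because $\delta$ is a path metric.

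\smallskip
\noindent(F2) \emph{The action of $G$ on $\bG$ is a convergence action} \cite{Kar}. We recall why. By Karlsson's lemma, word geodesics far from $1$ have small $\delta$-length. Let $g_n\to X$ and $g_n^{-1}\to Y$, and let $z_n\in G$ stay away from $Y$. A geodesic from $g_n^{-1}$ to $z_n$ passes at bounded distance from $1$. So a geodesic from $1$ to $g_nz_n$ passes at bounded distance from $g_n$, and $\delta(g_n,g_nz_n)\to0$.

\smallskip

In the rest of this section $T$ is a tame $G$-tree. The next proposition is the only place where Rips theory is used. It is immediate when $G$ is hyperbolic, since stabilizers of boundary points are then virtually cyclic.

\begin{prop}\label{prop:stab}
The stabilizer of a point of $\partial G$ is virtually cyclic or fixes a point of $T$.
\end{prop}

\begin{proof}
It suffices to prove:
\begin{equation}\label{relhyp}
\begin{gathered}
\text{$G$ is hyperbolic relative to finitely many subgroups,}\\
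\text{each of which fixes a point of $T$.}
\end{gathered}
\end{equation}
Indeed, Gerasimov \cite{Ger} proved that for some $\lambda<1$ the Floyd boundary with scaling function $\lambda^n$ maps continuously and equivariantly to the Bowditch boundary. Since $\lambda^n=O((1+n)^{-2})$, so does $\partial G$. A subgroup fixing a point of the Bowditch boundary is virtually cyclic or conjugate into a peripheral subgroup \cite{Bow}.

Let $C$ be the bound in (T1). By Linnell's accessibility theorem \cite{Lin}, $G$ splits as a finite graph of groups with edge groups of order at most $C$, whose vertex groups do not split over subgroups of order at most $C$. The vertex groups are finitely generated, and $G$ is hyperbolic relative to them. Relative hyperbolicity is transitive \cite[Corollary 1.14]{DS}. So it is enough to prove \eqref{relhyp} for a vertex group with no fixed point in $T$, acting on its minimal subtree. We may thus assume that $G$ does not split over a subgroup of order at most $C$.

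We apply the Main Theorem of \cite{Gui08}, whose hypotheses on arc stabilizers follow from (T1). It states that either $G$ splits over the pointwise stabilizer of an arc or of a tripod, or $T$ is a graph of actions with vertex actions of three types:
\begin{itemize}
\item simplicial;
\item axial, that is, on a line with dense orbits;
\item of Seifert type, that is, dual modulo its kernel to an arational measured foliation on a compact $2$-orbifold.
\end{itemize}
The first alternative is excluded. The skeleton of the graph of actions has finitely many orbits of edges, by minimality. A non-degenerate simplicial vertex tree would therefore contain an arc free of branch points of $T$, and $G$ would split over an arc stabilizer. Axial vertex actions are excluded by (T2).

So every non-degenerate vertex tree $Y$ is of Seifert type. Its stabilizer $G_Y$ acts with finite kernel, by (T1), and the orbifold is hyperbolic, by (T2). Hence $G_Y$ is a hyperbolic group whose finitely generated subgroups are quasiconvex. The stabilizers in $G_Y$ of the attaching points of $Y$ are finitely generated, since they come from leaves of the foliation. By (T1) they form an almost malnormal family.

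Let $\Gamma_Y$ be a Cayley graph of $G_Y$, coned off with one cone vertex for each attaching point. By \cite[Theorem 7.11]{Bow} it is fine and hyperbolic. Choose these graphs equivariantly, and glue them at their cone vertices according to the skeleton. In the resulting connected graph every circuit lies in a single $\Gamma_Y$. So this graph is fine and hyperbolic. The group $G$ acts on it with finite edge stabilizers and finitely many orbits of edges, and every vertex stabilizer fixes a point of $T$. This is Bowditch's definition of \eqref{relhyp}.
\end{proof}

\begin{prop}\label{prop:Q}
The orbit map $g\mapsto gP$ extends continuously to $\bG\to\hT$. Its restriction $\CQ:\partial G\to\hT$ is equivariant, independent of $P$, and has image $\Lambda(T)$.
\end{prop}

\begin{proof}
It suffices to show that $g_nP$ converges whenever $g_n\to X\in\partial G$. The other statements then follow from Lemma~\ref{lem:conv}(a).

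Suppose that $g_n,h_n\to X$, while $g_nP\to\alpha$ and $h_nP\to\beta\neq\alpha$. Choose an arc $I\subset(\alpha,\beta)$ and a support $K\supset I$. For each $r$, the set $G_r(X)K$ is a subtree by (F1), and it contains $I$ by \eqref{star}. Take $Z=\bG$ and $z_0=1$ in \S\ref{sec:walls}. We have just seen that $X\in\omega(y)$ for every $y\in I$. In particular these walls are infinite.

By Proposition~\ref{prop:two}, (R1) and (R3), there are $y\in I$ with $|\omega(y)|\le2$ and infinitely many distinct points $a_k^{-1}y\in I$, with $a_k\in G$. From $X\in\omega(a_k^{-1}y)$ we get $a_kX\in\omega(y)$. After passing to a subsequence, $a_kX$ is constant. Then all the points $a_k^{-1}y$ lie in one orbit of $H=\Stab(X)$.

If $H$ fixes a point of $T$, each of its orbits lies in a sphere, and meets $I$ in at most two points. Otherwise $H$ is virtually cyclic by Proposition~\ref{prop:stab}, and has a finite index subgroup generated by a hyperbolic element. Each orbit then meets $I$ in a finite set. Both cases give a contradiction.
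\end{proof}

Fix a support $K$. For $X\in\partial G$ and $r>0$, let $T_r(X)$ be the subtree $G_r(X)K$.

\begin{lem}\label{lem:cross}
Let $x=\CQ(X)$.

\smallskip
\noindent(a) If $x\in T$, there are points $x_k\in T_{1/k}(X)$ which lie in a common segment of $T$ with endpoint $x$ and converge to $x$.

\smallskip
\noindent(b) If $x\notin T$ and $\CQ(Y)=x$, then $T_r(X)\cap T_r(Y)\neq\emptyset$ for all $r$.
\end{lem}

\begin{proof}
The subtree $T_r(X)$ has $x$ in its closure in $\hT$. By \eqref{star}, it contains $[z,x)$ for each of its points $z\ne x$. This gives (b), since $x$ is then extremal.

In (a), take $x_k=x$ if $x$ lies in every $T_r(X)$. Otherwise, for small $r$, the nested subtrees $T_r(X)$ all lie in the same direction at $x$. Fix $z$ in this direction. Each of the subtrees then contains a terminal part of $[z,x)$.
\end{proof}

\begin{prop}\label{prop:ker}
For distinct $X,Y\in\partial G$, one has $(X,Y)\in L^2(T)$ if and only if $\CQ(X)=\CQ(Y)$.
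\end{prop}

\begin{proof}
If $(X,Y)\in L^2(T)$, then $\CQ(X)=\CQ(Y)$ by \eqref{star}. Conversely, assume $\CQ(X)=\CQ(Y)$. Lemma~\ref{lem:cross} gives $a_k\to X$, $b_k\to Y$ and $p_k,q_k\in K$ with $d(a_kp_k,b_kq_k)\to0$. We may assume that $p_k\to p$ and $q_k\to q$. Then $d(a_kp,b_kq)\to0$, so $q$ is in the metric closure of $Gp$.

Given $\eps>0$, choose $u\in G$ with $d(up,q)<\eps$. Then $b_ku\to Y$, and $d(a_kp,b_kup)<\eps$ for large $k$. A diagonal argument finishes the proof.
\end{proof}

\begin{rem}\label{rem:usual}
For hyperbolic $G$, the definition of \cite{CHL2} reads
\[
L'(T)=\bigcap_{\eps>0}\overline{\{(g^{+\infty},g^{-\infty}):\ g\text{ of infinite order},\ \|g\|<\eps\}} .
\]
Passing to powers, one sees that $L'(T)$ is the set of pairs $X\ne Y$ for which there are $g_n\to X$ with $g_n^{-1}\to Y$ and $\|g_n\|\to0$. We check that $L'(T)=L^2(T)$. Lemma~\ref{lem:conv}(c) and Proposition~\ref{prop:ker} give $L'(T)\subset L^2(T)$.

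Conversely, let $a_n\to X$ and $b_n\to Y\ne X$, with $d(a_nP,b_nP)\to0$. We may assume that $a_n^{-1}\to X'$ and $b_n^{-1}\to Y'$. If $X'\ne Y'$, then $g_n=a_nb_n^{-1}$ has the required properties. If $X'=Y'$, then $c_n=a_n^{-1}b_n$ and $c_n^{-1}$ both converge to $X'$. In a hyperbolic group this implies $c_jX'\ne X'$ for large $j$. For such $j$, the elements $g_n=a_nc_jb_n^{-1}$ satisfy $g_n\to X$, $g_n^{-1}\to Y$ and $\limsup_n\|g_n\|\le d(P,c_jP)$. The right side tends to $0$ with $j$, so $(X,Y)\in L'(T)$.
\end{rem}

\section{The proof of Theorem I}\label{sec:I}

Let $T_0,T_1$ be tame $G$-trees, with base points $P_0,P_1$ and maps $\CQ_0,\CQ_1$.

\begin{lem}\label{lem:comm}
Every continuous equivariant map $f:\Lambda(T_0)\to\hT_1$ satisfies $f\circ\CQ_0=\CQ_1$.
\end{lem}

\begin{proof}
Let $g_n\to X\in\partial G$. After passing to a subsequence, let $\beta_i$ be the repelling point of $(g_n)$ in $\hT_i$. By Lemma~\ref{lem:three} the image of $f$ has at least three points. So there is $z\in\Lambda(T_0)$ with $z\ne\beta_0$ and $f(z)\ne\beta_1$. By Lemma~\ref{lem:conv}(b), $g_nz\to\CQ_0(X)$ and $f(g_nz)=g_nf(z)\to\CQ_1(X)$.
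\end{proof}

\begin{prop}\label{prop:nofold}
Every continuous equivariant map $f:\Lambda(T_0)\to\hT_1$ preserves alignment on each segment $\sigma\subset\Lambda(T_0)$.
\end{prop}

\begin{proof}
Order $\sigma$, and let $\pi:\hT_0\to\sigma$ be the projection. If $x$ is an interior point of $\sigma$ and not a branch point, then $\pi^{-1}(x)=\{x\}$. Let $D$ be a countable dense set of such points.

Suppose there are $a_0<b_0<c_0$ in $\sigma$ with $f(b_0)\notin[f(a_0),f(c_0)]$. Choose an arc $J\subset T_1$ in the open segment from $f(b_0)$ to its projection on $[f(a_0),f(c_0)]$. By continuity and \eqref{star}, there are $a<b<b'<c$ in $D$ with
\[
J\subset(f(a),f(b))\cap(f(b'),f(c)).
\]
Choose a support $K\subset T_1$ containing $J$. We consider the walls $W_y$ of $T_1$, and their limit sets $\omega(y)$ in $Z=\hT_0$, with $z_0=P_0$.

\medskip
\noindent\emph{Step 1. Let $p<q$ be in $D$. For all but countably many $y\in(f(p),f(q))$, the set $\omega(y)$ meets $\pi^{-1}([p,q])$.}

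Let $U_y$ be the direction at $y$ containing $f(q)$, and put
\[
A_y=\{g:\pi(gP_0)\ge q\}\ \cup\ \{g:\pi(gP_0)>p\text{ and }gP_1\in U_y\}.
\]
The map $y\mapsto A_y$ is injective. Indeed, let $y,y'$ be distinct. Since $f([p,q])$ is connected, there is $z\in(p,q)$ with $f(z)\in(y,y')$. Write $z=\CQ_0(X)$, so that $f(z)=\CQ_1(X)$. Every $g$ close enough to $X$ belongs to exactly one of $A_y$ and $A_{y'}$.

So for all but countably many $y$, the coboundary of $A_y$ is infinite. It then contains edges $(g_n,g_ns)$ with $s$ fixed and $g_n\to X\in\partial G$. Put $z=\CQ_0(X)$. Both $g_nP_0$ and $g_nsP_0$ converge to $z$, and both $g_nP_1$ and $g_nsP_1$ converge to $f(z)$.

If $\pi(z)>q$, both $g_n$ and $g_ns$ lie in $A_y$ for large $n$. The same holds if $\pi(z)=q$, since then $z=q$ and $f(z)\in U_y$. If $\pi(z)<p$, both lie outside $A_y$ for large $n$. The same holds if $\pi(z)=p$, since then $z=p$ and $f(z)$ lies in a direction at $y$ other than $U_y$.

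Therefore $p<\pi(z)<q$. For large $n$, exactly one of $g_nP_1$ and $g_nsP_1$ lies in $U_y$. So $y\in[g_nP_1,g_nsP_1]\subset g_nK$. This means $g_n\in W_y$, and hence $z\in\omega(y)$.

\medskip
\noindent\emph{Step 2. For all but countably many $y\in J$, the set $\omega(y)$ meets both $[a,b]$ and $[b',c]$.}

Discard the exceptional points of Step 1, for all pairs $p<q$ in $D$. Discard also the images under $f$ of $D$ and of the branch points on $\sigma$. Let $y\in J$ be a remaining point.

If $y$ separates $f(p)$ from $f(q)$ and $t\in D\cap(p,q)$, then $y$ separates $f(t)$ from $f(p)$ or from $f(q)$. Starting from $[a,b]$, repeated subdivision gives nested segments $[p_n,q_n]$ with endpoints in $D$ and $y\in(f(p_n),f(q_n))$, which shrink to a point $x$. By continuity $f(x)=y$. So $x$ is not a branch point, and $\pi^{-1}(x)=\{x\}$. The compact set $\omega(y)$ meets each $\pi^{-1}([p_n,q_n])$, so it contains $x$. The same argument applies to $[b',c]$.

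\medskip
\noindent\emph{Step 3. Conclusion.}

By Step 2 and Proposition~\ref{prop:two}, there is a conull Borel set $J'\subset J$ such that for $y\in J'$, the set $\omega(y)$ consists of one point of $[a,b]$ and one point of $[b',c]$. Its convex hull $\sigma_y$ satisfies $[b,b']\subset\sigma_y\subset[a,c]$.

These walls are infinite. By (R1) and (R3), there is $y\in J'$ such that $g^{-1}y\in J'$ for infinitely many $g$. For each such $g$,
\[
g[b,b']\subset g\,\sigma_{g^{-1}y}=\sigma_y\subset[a,c].
\]
This contradicts Lemma~\ref{lem:finite} for $T_0$.
\end{proof}

\noindent{\em Proof of Theorem I.}
By Proposition~\ref{prop:ker}, statement (1) says that $\CQ_1$ is constant on the fibers of $\CQ_0$. The map $\CQ_0:\partial G\to\Lambda(T_0)$ is a continuous surjection between compact Hausdorff spaces, hence a quotient map. So (1) implies (2).

Conversely, Lemma~\ref{lem:comm} shows that (2) implies (1), that $f$ is unique, and that its image is $\Lambda(T_1)$. It also shows that $f$ is injective exactly when the two laminations are equal. Connected subsets of $\hT_0$ are convex, so the statement on alignment is Proposition~\ref{prop:nofold}.

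Assume now that $T_0$ has dense orbits, so that $\Lambda(T_0)=\hT_0$.

Suppose (2). The image of $f$ is compact, convex, invariant and not a point. By minimality it contains $T_1$, so it equals $\hT_1$. By Corollary~\ref{cor:dense}(a), $T_1$ has dense orbits. The set $f^{-1}(T_1)$ is invariant, and it is convex because $f$ preserves alignment. It meets $T_0$, since $f(T_0)$ contains a non-degenerate segment. So it contains $T_0$, by minimality. Hence $f(T_0)$ is an invariant subtree of $T_1$, and equals $T_1$. Finally $f$ maps segments onto segments, on which the two topologies agree. So $f|_{T_0}$ is a surjective collapse map. This proves (4), and (4) implies (3).

Suppose that $\varphi:T_0\to T_1$ is as in (3), and let $K$ be a support of $T_0$. Then $\varphi(K)$ is compact for the metric of $T_1$. Let $x_k\in T_{1/k}(X)$, where these subtrees are taken in $T_0$. Then $\varphi(x_k)\in a_k\varphi(K)$ for some $a_k\to X$. By compactness of $\varphi(K)$ and \eqref{star}, it follows that $\varphi(x_k)\to\CQ_1(X)$.

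If $x=\CQ_0(X)$ lies in $T_0$, choose the $x_k$ as in Lemma~\ref{lem:cross}(a). Continuity on segments gives $\CQ_1(X)=\varphi(x)$. If $\CQ_0(X)=\CQ_0(Y)\notin T_0$, Lemma~\ref{lem:cross}(b) allows us to use the same points $x_k$ for $X$ and $Y$. This gives $\CQ_1(X)=\CQ_1(Y)$. In both cases $\CQ_1$ is constant on the fiber of $\CQ_0$. So (1) holds, and $\varphi=f|_{T_0}$.
\qed

\begin{rem}\label{rem:sharp}
(a) Let $T_0$ be a Cayley tree of $\FN$, so that $L^2(T_0)=\emptyset$ and $\Lambda(T_0)=\partial\FN$. Let $T_1$ be an irreducible $\FN$-tree in which some $h\ne1$ fixes an arc $[u,v]$. Then (1) holds, but (2) fails.

Indeed, let $f:\partial\FN\to\hT_1$ be continuous and equivariant. The convex hull of its image contains $T_1$. For $w\in(u,v)$, the two directions at $w$ which contain $u$ and $v$ therefore have non-empty preimages. These preimages are open and $h$-invariant, so both have $h^{+\infty}$ in their closure. Hence $f(h^{+\infty})=w$ for every $w\in(u,v)$, which is absurd.

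\smallskip
\noindent(b) Let $\Z^2$ act on two lines by translations, through non-proportional injective homomorphisms to $\R$. Both actions have dense orbits and satisfy (T1). The Floyd boundary is a point, so both laminations are empty. But there is no continuous equivariant map between the lines.
\end{rem}

\section{The proof of Theorems II and III}\label{sec:II}

\noindent{\em Proof of Theorem II.}
Let $\mu$ be a non-zero, non-atomic invariant length measure on $T$. The pseudo-metric $\mu([x,y])$ is additive and continuous along segments. So $T_\mu$ is an $\R$-tree, and the quotient map $p:T\to T_\mu$ is a collapse map (see \cite[\S5]{Gui00}). The preimage of an invariant subtree is an invariant subtree. Hence $T_\mu$ is minimal, and it is not a point.

We check that $T_\mu$ is tame. For $u\neq v$ in $T_\mu$, the preimages of $u$ and $v$ are disjoint closed subtrees. Let $B(u,v)\subset T$ be the shortest arc joining them. An element which fixes $u$ and $v$ fixes $B(u,v)$. This gives (T1).

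Let $H$ be an infinite group preserving a line $\ell\subset T_\mu$. By (T1) it contains an element $h$ with axis $\ell$. Then $h$ is hyperbolic in $T$, and its axis $A$ maps onto $\ell$. The line $A$ contains all the arcs $B(u,v)$ with $u,v\in\ell$. Their union is $h$-invariant, so its convex hull is $A$. This union is also $H$-invariant. So $H$ preserves $A$, and is virtually cyclic. This gives (T2).

By Theorem I, $L^2(T_\mu)\supset L^2(T)$. Conversely, if $T'$ is tame and $L^2(T')\supset L^2(T)$, Theorem I gives a surjective collapse map $f:T\to T'$. The formula $\mu([x,y])=d(f(x),f(y))$ defines a non-atomic invariant length measure with $T_\mu=T'$. This measure is unique, because the collapse map is unique.

The translation length of $g$ in $T_\mu$ is $0$ if $g$ is elliptic in $T$. Otherwise it is $\mu([x,gx])$, for $x$ on the axis of $g$ in $T$. So it is linear in $\mu$. It determines $T_\mu$ up to equivariant isometry \cite{CM}, since $T_\mu$ is irreducible by Lemma~\ref{lem:three}.

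Finally, by Theorem I the map $p$ extends to a continuous alignment-preserving map $\hT\to\hT_\mu$, which commutes with the maps $\CQ$. By Proposition~\ref{prop:ker}, for $X\neq Y$,
\[
(X,Y)\in L^2(T_\mu)\iff\mu\text{ vanishes on the open segment }(\CQ(X),\CQ(Y)).
\]
Since $\CQ:\partial G\to\hT$ is onto, the remaining statements follow.
\qed

\begin{cor}\label{cor:free}
Let $T$ be a very small $\FN$-tree with dense orbits. The classes $[T']\in\barCVN$ with trivial arc stabilizers and $L^2(T')\supset L^2(T)$ form a simplex with at most $3N-4$ vertices. Only finitely many laminations $L^2(T')$ occur, and a strictly increasing chain of them has at most $3N-4$ terms.
\end{cor}

\begin{proof}
By \cite[Corollary 5.4]{Gui00}, $T$ carries at most $3N-4$ ergodic non-atomic invariant length measures $\mu_i$, up to scaling, and every non-atomic invariant length measure is a non-negative combination of them. The $\mu_i$ are mutually singular, hence linearly independent. Theorem II now gives the simplex. It also shows that each $L^2(T')$ is the intersection of the laminations $L^2(T_{\mu_i})$ which contain it. So a strictly increasing chain of laminations gives a strictly decreasing chain of non-empty sets of indices.
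\end{proof}

\noindent{\em Proof of Theorem III.}
Write $d_i$ and $\|\cdot\|_i$ for the metric and the translation length in $T_i$. Let $f:T_0\to T_1$ be a collapse map which is continuous for the metric topologies.

Choose $r>0$ such that $f$ maps the closed ball of radius $2r$ about $P_0$ into a ball of radius $1$. Since $GP_0$ is dense, $d_0(x,y)\le r$ implies $d_1(f(x),f(y))\le2$. Put $M=2/r$. Subdividing segments gives $d_1(f(x),f(y))\le Md_0(x,y)+2$ for all $x,y$. Applying this to the powers of an element gives $\|g\|_1\le M\|g\|_0$ for all $g\in G$.

Let $x\ne y$ be in $T_0$. Choose distinct $g_n\in G$ with $d_0(g_nx,y)\to0$. Then also $d_0(g_n^{-1}y,x)\to0$. Let $u,v$ be distinct points of $(x,y)$, in this order. By Lemma~\ref{lem:conv}(a) and (c), for large $n$ the point $u$ lies on the axis of $g_n$, and $v\in[u,g_nu]$. As $f$ preserves alignment,
\[
d_1(f(u),f(v))\le d_1(f(u),g_nf(u))=\|g_n\|_1\le M\|g_n\|_0\le Md_0(x,g_nx).
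\]
Let $n\to\infty$, and then let $u\to x$ and $v\to y$. We obtain $d_1(f(x),f(y))\le Md_0(x,y)$, so $f$ is Lipschitz. The converse is clear.

For the last statement, an equivariant homeomorphism and its inverse are collapse maps by Theorem I. So both are Lipschitz.
\qed

\begin{thebibliography}{CHL08}

\bibitem[BS01]{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001).

\bibitem[BFK24]{BFK} M.~Bestvina, E.~Field and S.~Kwak, \emph{Nonunique ergodicity on the boundary of Outer space}, arXiv:2409.15591.

\bibitem[BR15]{BR} M.~Bestvina and P.~Reynolds, \emph{The boundary of the complex of free factors}, Duke Math. J. 164 (2015); arXiv:1211.3608.

\bibitem[Bow12]{Bow} B.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[CFW81]{CFW} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).

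\bibitem[CH14]{CH} T.~Coulbois and A.~Hilion, \emph{Rips induction: index of the dual lamination of an $\R$-tree}, Groups Geom. Dyn. 8 (2014).

\bibitem[CHL07]{CHL} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{Non-unique ergodicity, observers' topology and the dual algebraic lamination for $\R$-trees}, Illinois J. Math. 51 (2007); arXiv:0706.1313.

\bibitem[CHL08]{CHL2} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\R$-trees and laminations for free groups II: the dual lamination of an $\R$-tree}, J. London Math. Soc. 78 (2008).

\bibitem[CM87]{CM} M.~Culler and J.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem[DS05]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[Flo80]{Flo} W.~Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).

\bibitem[GLP94]{GLP} D.~Gaboriau, G.~Levitt and F.~Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. 87 (1994).

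\bibitem[Ger12]{Ger} V.~Gerasimov, \emph{Floyd maps for relatively hyperbolic groups}, Geom. Funct. Anal. 22 (2012); arXiv:1001.4482.

\bibitem[Gro87]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987.

\bibitem[Gui00]{Gui00} V.~Guirardel, \emph{Dynamics of $\mathrm{Out}(F_n)$ on the boundary of outer space}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem[Gui08]{Gui08} V.~Guirardel, \emph{Actions of finitely generated groups on $\R$-trees}, Ann. Inst. Fourier 58 (2008); arXiv:math/0607295.

\bibitem[GH19]{GH} V.~Guirardel and C.~Horbez, \emph{Algebraic laminations for free products and arational trees}, Algebr. Geom. Topol. 19 (2019).

\bibitem[GL17]{GL} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem[Hut19]{Hut} T.~Hutchcroft, \emph{Percolation on hyperbolic graphs}, Geom. Funct. Anal. 29 (2019); arXiv:1804.10191.

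\bibitem[Kar03]{Kar} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003).

\bibitem[KM04]{KM} A.~Kechris and B.~Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem[LL03]{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Lin83]{Lin} P.~Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra 30 (1983).

\end{thebibliography}

\end{document}
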